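\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title[Coherent sheaves on null cones]{Coherent sheaves on null cones: a Lusztig--Vogan correspondence for every representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any representation of a connected reductive group. The derived category of equivariant coherent sheaves supported on the null cone of $V$ has a $t$-structure with Artinian core, whose irreducible objects are indexed by dominant weights. We prove that the resulting filtration of the Grothendieck group is strictly compatible with the Hesselink stratification. When the null cone has finitely many orbits, this gives a Lusztig--Vogan bijection between dominant weights and irreducible equivariant bundles on orbits, canonical up to permutations inside explicit finite blocks. No condition on the dimensions of the orbits is needed.
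\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Let $V$ be a representation of $G$, and let $\N\subset V$ be its null cone.

When $V$ is the adjoint representation, Deligne's construction \cite{B1} gives an Artinian category of perverse coherent sheaves on $\N$. Its irreducible objects are the minimal extensions of irreducible equivariant bundles $E$ on orbits $O$. Bezrukavnikov \cite{B2} labelled the same objects by dominant weights, and so obtained the bijection $(O,E)\leftrightarrow\chi$ predicted by Lusztig and Vogan. Roughly speaking, $\chi$ is the smallest possible highest weight of an extension of $E$ to $\overline O$.

We ask what remains of this for an arbitrary $V$. The minimal extensions of \cite{B1} require finitely many orbits, with adjacent ones differing in dimension by at least two. The second condition fails for binary cubics, and the first for binary quintics. Nevertheless there is a uniform answer.

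Let $\beta_1,\dots,\beta_d$ be the weights of $V^*$, and put $\Sigma=\sum[0,1]\beta_i$. For a dominant weight $\chi$ set
$$\la(\chi)=\chi+\rho-(\text{the point of }\Sigma\text{ nearest to }\chi+\rho).$$
The fibers of $\chi\mapsto\la(\chi)$ are finite, and we call them blocks.

First, equivariant complexes supported on $\N$ carry a $t$-structure with Artinian core, with one irreducible object $L_\chi$ for each $\chi$ (Theorem \ref{tstr}). Second, the largest $\la(\chi)$ occurring in a class $\sum a_\chi[L_\chi]$ can be read off from fixed points of one-parameter subgroups (Proposition \ref{lead}). It therefore makes sense for classes on any invariant subvariety. Our main result, Theorem \ref{ext}, says that a class on a Hesselink stratum extends to the rest of $\N$ without increasing this invariant. The same holds for orbits, if they are finite in number.

In the latter case the invariant of a pair $(O,E)$ is given by a closed formula \eqref{vogan} involving only the stabilizer, and for every $\la$ we obtain
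$$\#\{(O,E)\mid \la(O,E)=\la\}=\#\{\chi\mid\la(\chi)=\la\}.$$
This applies to all Vinberg $\theta$-representations, to representation spaces of Dynkin quivers, and to every representation with finitely many orbits.

\medskip

The filtration by zonotopes and the complexes of Lemma \ref{stand} come from the work of \v Spenko and Van den Bergh \cite{SV1,SV2}; see also \cite{HS}. Bu, P\u adurariu and Toda \cite{BPT} construct semiorthogonal decompositions of this kind for smooth stacks. Theorem \ref{tstr} follows quickly from that technique, by gluing $t$-structures as in \cite{B2}.

The new point is compatibility with supports. It is not a formal consequence of such decompositions, because their projection functors enlarge supports. For tori, related results are due to De Concini, Procesi and Vergne \cite{DPV}. Adams and Vogan \cite{AV} study the two kinds of bases for symmetric pairs, and our formula \eqref{vogan} is modelled on the parameter attached to a $K$-type in \cite{SRV}. Achar's staggered sheaves \cite{A} are another way to treat certain boundaries of codimension one.

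We stop short of a full analogue of \cite{B2}. Theorem \ref{ext} concerns Grothendieck groups, and we do not single out a bijection inside a block. For the adjoint representation the result of \cite{B2} is finer.

\section{Preliminaries}

Fix a maximal torus $T\subset G$, positive roots, and a rational $W$-invariant inner product, which identifies characters with cocharacters. All cocharacters and polytopes are rational. A superscript $\nu$ on a group or a variety denotes the centralizer or the fixed locus of the cocharacter $\nu$.

For a virtual module $M$, let $h_M(\nu)$ be the sum of the positive $\nu$-weights of $M^*$. If $M$ is a true module, this is the support function of the zonotope $\Sigma(M)$ spanned by the weights of $M^*$. Thus $\Sigma=\Sigma(V)$. For a reductive subgroup $R\subset G$ with Lie algebra $\fr$ put $\rho_R^+=\frac12h_\fr$, so that $\rho_R^+(\nu)=(\nu,\rho_R)$ for dominant $\nu$.

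For a polytope $C$, let $h_C$ be its support function, $C^\nu$ the face on which $\nu$ is maximal, and $\pi_C$ the nearest point map. We have $y-\pi_C(y)=\la$ iff $y\in C^\la+\la$. In that case
\begin{equation}\label{conv}
(\nu,y)-h_C(\nu)\le(\nu,\la)\quad\text{for all }\nu,\text{ with equality for }\nu=\la .
\end{equation}
Suppose that $C$ is stable under the reflection in a root $\alpha$, and $(\alpha,\la)>0$. Then $\alpha\geq0$ on $C^\la$, so $(\alpha,y)>0$. In particular, for Weyl-invariant $C$, if $y$ is dominant then so is $\la$.

\medskip

Let $R\subset G$ be reductive, possibly disconnected. Choose a maximal torus $T_R$ and a Borel subgroup of $R^0$ containing it, and let $\Gamma\subset R$ be the normalizer of this pair. By highest weights of an $R$-module we mean those of its restriction to $R^0$. Let $C$ be a polytope in $X^*(T_R)_{\mathbb R}$, stable under $N_R(T_R)$. Put
$$b_C=h_C-\rho_R^+,\qquad \la_C(\mu)=\mu+\rho_R-\pi_C(\mu+\rho_R).$$
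A cocharacter $\nu\ne0$ of $R$ is a {\it $C$-exponent} of a virtual $R$-module $e$ if $e|_{R^\nu}$ has a nonzero component of $\nu$-weight $b_C(\nu)+|\nu|^2$. We denote this component by $e_\nu$.

\begin{Lem}\label{rep}
a) Let $E$ be irreducible, with a highest weight $\mu$. If $\la_C(\mu)=0$, then $E$ has no exponents. Otherwise its longest exponents are exactly the conjugates of $\la_C(\mu)$.

b) The longest exponents of a virtual module are the longest among the exponents of its irreducible constituents. In particular, it has no exponents iff none of its constituents has any.

c) Let $\la\ne0$ be dominant, and put $\tilde C=C^\la+\la-\rho_R+\rho_{R^\la}$. Let $m$ be a virtual $R^\la$-module without $\tilde C$-exponents. Then $m=e_\la$ for a virtual $R$-module $e$, each of whose constituents has $\la$ as a longest exponent.
\end{Lem}

\begin{proof}
a) The highest weights $\mu'$ of $E$ form one $\Gamma$-orbit. For dominant $\nu$, \eqref{conv} gives $(\nu,\mu')-b_C(\nu)\le(\nu,\la_C(\mu'))$. So a dominant exponent satisfies $|\nu|^2\le(\nu,\la_C(\mu'))$ for some $\mu'$. It is then either shorter than $\la_C(\mu')$ or equal to it. The equality case of \eqref{conv} shows that a nonzero $\la_C(\mu)$ is an exponent.

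For (b) and (c), fix a dominant $\la\neq 0$. Let $Q\subset R$ be generated by $R^\la$ and the root subgroups of negative $\la$-weight. Let $M$ be an $R^\la$-module all of whose highest weights $\mu$ are $R$-dominant and satisfy $\la_C(\mu)=\la$. The components of $R/Q$ correspond to the points of $\Gamma\la$. By the Borel--Weil theorem, the highest weights of $\Ind_Q^RM$ are those of $M$ together with their translates, one set for each point of $\Gamma\la$. Hence $(\Ind_Q^RM)_\la=M$.

If $E$ is irreducible with longest exponent $\la$, then $E_\la$ is such a module. Its highest weights are those highest weights $\mu'$ of $E$ for which $\la_C(\mu')=\la$. It is the top $\la$-weight space of $E$, so the projection $E\to E_\la$ is $Q$-equivariant. The resulting injection $E\to\Ind_Q^RE_\la$ is an isomorphism, by comparison of highest weights.

b) Let $\la$ be longest among the exponents of the constituents of $e$. Then $\Ind_Q^Re_\la$ is the part of $e$ formed by the constituents having $\la$ as an exponent. So $e_\la\ne0$. The other inclusion is clear.

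c) Apply (a) and (b) to $R^\la$. Each highest weight $\mu$ of a constituent of $m$ satisfies $\mu+\rho_{R^\la}\in\tilde C$, that is, $\la_C(\mu)=\la$. It is dominant for $R^\la$, and $(\alpha,\mu+\rho_R)>0$ whenever $(\alpha,\la)>0$. So it is $R$-dominant. Take $e=\Ind_Q^Rm$.
\end{proof}

We write $K^H(Y)$ for the Grothendieck group of $H$-equivariant coherent sheaves on $Y$, and $K(Y)=K^G(Y)$. Localization, homotopy invariance and change of groups are used as in \cite{T}.

Let $Y\subset V$ be locally closed and $G$-invariant. Derived restriction from $V$ to $V^\nu$ defines
$$r_\nu:K(Y)\to K^{G^\nu}(Y^\nu),\qquad [F]\mapsto\sum(-1)^i[\mathrm{Tor}_i^{\cO_V}(F,\cO_{V^\nu})].$$
The target is graded by $\nu$-weights. These maps commute with closed direct image and with restriction to open subsets, and they are transitive.

For the sake of an induction we fix an auxiliary $W$-invariant polytope $C_0$. It is $\{0\}$ in all applications. Put
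$$b=h_V+h_{C_0}-\rho_G^+ .$$
Fix also a total order on dominant cocharacters in which shorter ones come first.

\begin{Def}
A cocharacter $\nu\ne0$ is an {\it exponent} of $\xi\in K(Y)$ if $r_\nu(\xi)$ has a nonzero component of weight $b(\nu)+|\nu|^2$. We let $\la(\xi)$ be the largest dominant exponent of $\xi$, or $0$ if there is none.
\end{Def}

If $r_\nu(\xi)$ has a nonzero component of weight $w>b(\nu)$, then a positive multiple of $\nu$ is an exponent of length $(w-b(\nu))/|\nu|$. Thus all weights $w$ of $r_\nu(\xi)$ satisfy
\begin{equation}\label{bound}
w\le b(\nu)+|\la(\xi)|\,|\nu| .
\end{equation}

\begin{Lem}\label{disc}
The cocharacter $\la(\xi)$ exists. It belongs to a set which depends only on $G$, $V$, $C_0$, and has finitely many elements in any ball.
\end{Lem}

\begin{proof}
Choose a complete rational fan such that $h_{C_0}$ is linear on each cone, and the roots and the $\beta_i$ have constant signs on each relatively open cone. On such a cone $\sigma$, the group $G^\nu$, the space $V^\nu$ and the class $r_\nu(\xi)=r_\sigma(\xi)$ are constant. This class has finitely many nonzero components, indexed by characters $\kappa$ of the torus spanned by $\sigma$. If $\kappa$ occurs in $r_\sigma(\xi)$ and $\tau$ is a face of $\sigma$, then $\kappa|_\tau$ occurs in $r_\tau(\xi)$, by transitivity.

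So the supremum of $(\kappa(\nu)-b(\nu))/|\nu|$ over real $\nu$ and occurring $\kappa$ is attained. Suppose that it is positive, and is attained at a point of the relatively open cone $\tau$. That point is then a positive multiple of the vector $v$ in the span of $\tau$ which represents the linear function $\kappa-b|_\tau$, and the supremum is $|v|$. Thus the longest exponents exist and are among such vectors $v$. These vectors lie in finitely many translates of lattices.
\end{proof}

The classes with $\la(\xi)\le\la$ form a subgroup $K(Y)_{\le\la}$. We define $K(Y)_{<\la}$ similarly, and denote the quotient by $\mathrm{gr}_\la K(Y)$.

\medskip

We recall the Hesselink stratification \cite{Ke,H,Ki}. A cocharacter $\gamma$ is optimal for $v\in\N-\{0\}$ if it is shortest among those for which $v\in V_{\gamma\ge1}$. The optimal cocharacters are conjugate and define the same parabolic $P(v)$. This parabolic contains the stabilizer of the line $kv$, and each of its maximal tori contains an optimal cocharacter.

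The vectors for which a conjugate of $\gamma$ is optimal form a stratum $S_\gamma$. Put $Z=V_{\gamma=1}$ and $Z'=V_{\gamma>1}$. The set $Z^\circ\subset Z$ where $\gamma$ is optimal is open, and $S_\gamma\cong G\times_{P_\gamma}(Z^\circ\times Z')$. Together with $\{0\}$, these finitely many strata partition $\N$. They can be ordered so that the union of every initial segment is closed.

{\it From now on, ``strata'' means either the Hesselink strata of $\N$, or the members of a fixed finite set of orbits in $V$.}

In both cases a stratum has the form
$$S=G\times_H(Z^\circ\times Z').$$
Here $H$ has a Levi subgroup $R$, the spaces $Z,Z'$ are $R$-modules, and $Z^\circ\subset Z$ is open. For an orbit, $H$ is a stabilizer and $Z=Z'=0$. We have $K(S)=K^R(Z^\circ)$. The normal bundle $N$ of $S$ in $V$, restricted to $Z^\circ$, has the class of the virtual $R$-module $V-\g/\h-Z-Z'$, which we use to define $h_N$.

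The fixed locus $S^\nu$ is a finite disjoint union of open and closed pieces. They are indexed by the $R$-conjugacy classes of cocharacters of $R$ which are $G$-conjugate to $\nu$. If $\nu$ itself is a cocharacter of $R$, the Grothendieck group of its piece is $K^{R^\nu}((Z^\circ)^\nu)$. By the excess intersection formula, the part of $r_\nu(e)$ on this piece is
\begin{equation}\label{excess}
e|_{(Z^\circ)^\nu}\cdot\sum(-1)^i\Lambda^i(N^*_{\nu\ne0}),\qquad e\in K(S).
\end{equation}
The top component of the second factor is $\pm\det N^*_{\nu>0}$. It is invertible and has weight $h_N(\nu)$.

\begin{Lem}\label{inj}
Let $Y$ be a locally closed union of strata, and let $S$ be a stratum closed in $Y$. Then $K^{G^\nu}(S^\nu)\to K^{G^\nu}(Y^\nu)$ is injective for every $\nu$, including $\nu=0$.
\end{Lem}

\begin{proof}
Put $L=G^\nu$ and $U=Y-S$.

If the strata are orbits, then $Y^\nu$ is a finite union of $L$-orbits. For one orbit the product map $k^\times\otimes K_0\to K_1$ is onto, by d\'evissage. By localization the same holds for a finite union of orbits. Classes in $K_0(U^\nu)$ extend to $Y^\nu$, so the boundary map vanishes on $K_1(U^\nu)$.

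For Hesselink strata, consider first the group $L\times\mathbb G_m$, where the second factor acts by dilations. The cocharacter $(\gamma,-1)$ fixes $Z^\circ$ and has negative weights on $N$; for the stratum $\{0\}$ take $\gamma=0$. It defines a grading on the Grothendieck group of each piece of $S^\nu$. The Euler class of the normal bundle of this piece in $V^\nu$ has extreme term $1$, so it is not a zero divisor. The self-intersection formula then gives injectivity for $L\times\mathbb G_m$, as in the argument of Atiyah and Bott.

The standard character $t$ of $\mathbb G_m$ has nonzero degree in this grading. So $1-t$ acts injectively on the group of every piece of every stratum. By the short exact sequences just obtained, it acts injectively on $K^{L\times\mathbb G_m}(U^\nu)$. Since $K^L=K^{L\times\mathbb G_m}/(1-t)$, the snake lemma finishes the proof.
\end{proof}

The next Lemma explains the choice of $\Sigma$. Let $\fu$ be the Lie algebra of the unipotent radical of $H$, and let $\rho_\fu$ be half the sum of its $T_R$-weights. For the trace form of a faithful representation of $G$ we have $\h\subset\fu^\perp$. Put $\fq=\fu^\perp/\h$.

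\begin{Lem}\label{poly}
On cocharacters of $R$ we have $b-h_N=b_{C_S}$, where
$$C_S=\rho_\fu+\tfrac12\Sigma(\fq)+\Sigma(Z)+\Sigma(Z')+C_0|_{T_R}.$$
\end{Lem}

\begin{proof}
As $R$-modules, $\g=\fr\oplus\fu\oplus\fq\oplus\fu^*$ and $\g/\h=\fq\oplus\fu^*$. Therefore
\begin{align*}
b-h_N&=h_{\g/\h}-\tfrac12h_\g+h_Z+h_{Z'}+h_{C_0}\\
&=\tfrac12(h_{\fu^*}-h_\fu)+\tfrac12h_\fq+h_Z+h_{Z'}+h_{C_0}-\rho_R^+ .
\end{align*}
The first term is the linear function $\rho_\fu$.
\end{proof}

\section{Perverse coherent sheaves on the null cone}

\subsection{Construction of the $t$-structure}

Here $C_0=\{0\}$. Let $D=D^b(Coh^G(V))$, and let $D^\N\subset D$ consist of the complexes whose cohomology is supported on $\N$. Equivalently, every invariant of positive degree acts nilpotently on such a complex.

The sheaves $P_\chi=V_\chi\otimes\cO_V$ are projective, and generate $D$ as a thick subcategory. Let $D_{\le\la}$ and $D_{<\la}$ be the thick subcategories generated by the $P_\chi$ with $\la(\chi)\le\la$ and $\la(\chi)<\la$, respectively. Their intersections with $D^\N$ are denoted by $D^\N_{\le\la}$ and $D^\N_{<\la}$.

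The duality $\D F=\underline{\RHom}(F,\cO_V)\otimes\det V^*$ sends $P_\chi$ to $P_{\chi^\vee}$, where $\chi^\vee=-w_0\chi+\sum\beta_i$. Since $\Sigma=\sum\beta_i-\Sigma$, we have $\la(\chi^\vee)=-w_0\la(\chi)$.

Let $B^-$ be the negative Borel subgroup. Given $\chi$, let $V'\subset V$ be the subspace cut out by the linear functions of negative $\la(\chi)$-weight. It is $B^-$-stable. Put
$$\nabla_\chi=\RInd_{B^-}^G(k_\chi\otimes\cO_{V'}),\qquad\Delta_\chi=\D\nabla_{\chi^\vee}.$$

\begin{Lem}[cf.\ \cite{SV1,SV2}]\label{stand}
Put $\la=\la(\chi)$.

a) There are morphisms $\Delta_\chi\to P_\chi\to\nabla_\chi$ whose cones are generated by the $P_{\chi'}$ with $|\la(\chi')|<|\la|$.

b) If $|\la(\chi')|\le|\la|$ and $\la(\chi')\ne\la$, then $\RHom(P_{\chi'},\nabla_\chi)=0=\RHom(\Delta_\chi,P_{\chi'})$.
\end{Lem}

\begin{proof}
By duality it suffices to treat $\nabla_\chi$.

a) The Koszul resolution of $\cO_{V'}$ filters the cone of $P_\chi\to\nabla_\chi$ by shifts of $\RInd(k_{\chi+\beta_I})\otimes\cO_V$. Here $\beta_I$ is a nonempty sum of weights $\beta_i$ with $(\la,\beta_i)<0$. By Bott's theorem each term is zero, or a shift of $P_{\chi'}$ with $\chi'+\rho\in W(\chi+\rho+\beta_I)$.

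The point $z=\chi+\rho-\la$ lies in $\Sigma^\la$. So $z+\beta_I$ lies in $\Sigma$ but not in $\Sigma^\la$. Hence the distance from $\chi+\rho+\beta_I$ to $\Sigma$ is less than $|\la|$.

b) If $\RHom(P_{\chi'},\nabla_\chi)\ne0$, Bott's theorem gives a weight $\psi$ of $k[V']$ such that $y=\chi+\psi+\rho$ is conjugate to $\chi'+\rho$. Since $(\la,\psi)\ge0$, we get $(\la,y)-h_V(\la)\ge|\la|^2$. By \eqref{conv}, the vector $y-\pi_\Sigma(y)$ is longer than $\la$ or equal to it. Its dominant conjugate is $\la(\chi')$.
\end{proof}

\begin{Def}
Let $p$ (perversity) be an integer-valued function on dominant weights, constant on blocks. We let $D^{p,\ge0}\subset D^\N$ consist of the $F$ such that $\RHom(\Delta_\chi,F)$ lies in degrees $\ge p(\chi)$ for all $\chi$. We let $D^{p,\le0}\subset D^\N$ be the left orthogonal of $D^{p,\ge0}[-1]$.
\end{Def}

\begin{Thm}\label{tstr}
For every $V$ and $p$, these subcategories form a bounded $t$-structure on $D^\N$. Every object of its core has finite length. The irreducible objects $L_\chi$ are indexed by dominant weights. We have $L_\chi\in D_{\le\la(\chi)}$, and for $\la(\chi')\ge\la(\chi)$ the complex $\RHom(\Delta_{\chi'},L_\chi)$ is $k[-p(\chi)]$ if $\chi'=\chi$ and zero otherwise.
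\end{Thm}

\begin{proof}
By Lemma \ref{stand}, the inclusion $D_{<\la}\subset D_{\le\la}$ has both adjoints. They are linear over $k[V]^G$, so they preserve the property of being supported on $\N$. Composing right adjoints, we also get a right adjoint to $D_{\le\la}\subset D$.

Let $P$ be the sum of the $P_\chi$ with $\la(\chi)\le\la$, and put $A=\mathrm{End}(P)$. This is a graded algebra, finite over $k[V]^G$, whose degree zero part is $\prod_\chi k$. The functor $\RHom(P,-)$ identifies $D_{\le\la}$ with the perfect complexes of $A$-modules. Every finitely generated $A$-module is $\mathrm{Hom}(P,F)$ for an equivariant coherent sheaf $F$. Replacing $F$ by its image under the right adjoint shows that the module is perfect. Thus $D_{\le\la}\cong D^b(\text{mod-}A)$.

The simple $A$-modules killed by the invariants of positive degree are the one-dimensional modules $k_\chi$. So the right orthogonal $\mathcal Q_\la$ of $D_{<\la}$ in $D^\N_{\le\la}$ consists of the complexes whose cohomology has finite length, with composition factors $k_\chi$, $\la(\chi)=\la$. Give $\mathcal Q_\la$ the standard $t$-structure, shifted by the value of $p$ on this block.

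We have obtained a recollement of $D^\N_{\le\la}$, with subcategory $D^\N_{<\la}$ and quotient $\mathcal Q_\la$. Glue the $t$-structures by induction on $\la$, using \cite[1.4.10]{BBD}. The inclusions are $t$-exact, so we get a bounded $t$-structure on the union $D^\N$. At each step the core is glued from two categories of finite length, so it has finite length. Its new irreducible objects are the intermediate extensions $L_\chi$ of the objects $k_\chi[-p(\chi)]$; see \cite[1.4.26]{BBD}.

Finally, let $F'\to F\to F''$ be the triangle with $F'\in D^\N_{<\la}$ and $F''\in\mathcal Q_\la$. By Lemma \ref{stand}, the complex $\RHom(\Delta_\chi,F)$ equals $\RHom(\Delta_\chi,F')$ if $\la(\chi)<\la$. It equals $\RHom(P_\chi,F'')$ if $\la(\chi)=\la$, and it vanishes if $\la(\chi)>\la$. This identifies the glued $t$-structure with the one in the Definition, and proves the last assertion.
\end{proof}

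In particular the classes $[L_\chi]$ form a basis of $K(\N)$.

\begin{Prop}\label{lead}
The classes $[L_\chi]$ with $\la(\chi)\le\la$ form a basis of $K(\N)_{\le\la}$.
\end{Prop}

\begin{proof}
Let $\xi=\sum a_\chi[L_\chi]\ne0$. Choose $\chi$ with $a_\chi\ne0$ and $\la=\la(\chi)$ maximal, and represent $\xi$ by $F\in D^\N_{\le\la}$. We must show that $\la(\xi)=\la$.

For dominant $\nu$, each weight of $F|_{V^\nu}$ is at most $(\nu,\chi')$ for some $\chi'$ with $\la(\chi')\le\la$. By \eqref{conv}, $(\nu,\chi')-b(\nu)\le(\nu,\la(\chi'))$. Hence $\la(\xi)\le\la$.

Suppose that $\la\ne0$. Put $\la'=-w_0\la$ and $w=(\la',\chi^\vee)=b(\la')+|\la|^2$. For any $F'\in D$, restriction gives a map
$$\RHom(F',\nabla_{\chi^\vee})=\RHom_{B^-}(F',k_{\chi^\vee}\otimes\cO_{V'})\to\RHom_{(B^-)^{\la'}}(F'|_{V^{\la'}},k_{\chi^\vee}\otimes\cO_{V^{\la'}}).$$
It is an isomorphism for $F'=P_{\chi'}$ with $|\la(\chi')|\le|\la|$. Indeed, the source is computed by the $T$-invariants of
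$$(V_{\chi'}^*\otimes k_{\chi^\vee})\otimes k[V']\otimes\Lambda(\mathfrak n^-)^*,$$
where $\mathfrak n^-$ is the nilradical of $\mathrm{Lie}\,B^-$. All three factors have nonnegative $\la'$-weights, so only their parts of weight zero contribute. Consequently the map is an isomorphism for $F'=\D F$.

In that case the source is $\RHom(\Delta_\chi,F)$, of Euler characteristic $\pm a_\chi$. The Euler characteristic of the target depends only on the component of weight $w$ of $r_{\la'}[\D F]$. It is well defined on such classes, because $\N^{\la'}$ is the null cone of $G^{\la'}$ in $V^{\la'}$, by the properties of $P(v)$.

So this component is nonzero. Dualizing, $r_{-\la'}(\xi)$ has a nonzero component of weight $w-(\la',\sum\beta_i)=b(-\la')+|\la|^2$. Thus $-\la'$, and its conjugate $\la$, are exponents of $\xi$.
\end{proof}

\subsection{Minimal extensions}

Restriction to an open subset cannot increase $\la(\xi)$. So the following extension is as small as possible.

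\begin{Thm}\label{ext}
Let $Y\subset V$ be a locally closed union of strata, and let $U\subset Y$ be an open union of strata. Every $\xi\in K(U)$ is the restriction of a class $\tilde\xi\in K(Y)$ with $\la(\tilde\xi)=\la(\xi)$.
\end{Thm}

\begin{proof}
We use induction on $\dim V$, for all $G$ and $C_0$ at once. Adding strata one at a time, we may assume that $Y-U$ is a single stratum $S$, and that $U\ne\emptyset$. Then $S$ is not dense in $V$, so $\dim Z<\dim V$.

Take any extension $\tilde\xi$, and suppose that $\la=\la(\tilde\xi)>\la(\xi)$. By Lemma \ref{disc}, it is enough to decrease $\la(\tilde\xi)$ by subtracting a class supported on $S$.

Put $w=b(\la)+|\la|^2$. The component of weight $w$ of $r_\la(\tilde\xi)$ vanishes on $U^\la$, so it comes from $S^\la$. We treat the pieces of $S^\la$ separately. After conjugation, the piece under consideration corresponds to $\la$ itself, a dominant cocharacter of $R$. Write the class on this piece as
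$$\pm\, m\cdot\det N^*_{\la>0},\qquad m\in K^{R^\la}((Z^\circ)^\la),$$
with the sign of the top term in \eqref{excess}. Let $C=C_S$, and let $\tilde C$ be as in Lemma \ref{rep}(c).

{\it Step 1.} We claim that for every cocharacter $\eta$ of $R^\la$, the $\eta$-weights of the restriction of $m$ to the fixed locus of $\eta$ are at most $b_{\tilde C}(\eta)$.

Let $u$ be the top weight of this restriction, assumed nonzero. Put $\nu=\la+\varepsilon\eta$ with $\varepsilon>0$ small. Then $V^\nu=V^\la\cap V^\eta$ and $G^\nu=G^\la\cap G^\eta$, and $r_\nu(\tilde\xi)$ is bigraded by $\la$ and $\eta$. Let a prime denote the derivative at $\la$ in the direction $\eta$. The number $h_N'$ is the sum of $h_{N^\la}(\eta)$ and the $\eta$-weight of $\det N^*_{\la>0}$.

Apply the excess intersection formula inside $V^\la$, and then Lemma \ref{inj}. We find that $r_\nu(\tilde\xi)$ has a nonzero component of bidegree $(w,u+h'_N)$. By \eqref{bound},
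$$w+\varepsilon(u+h_N')\le b(\la+\varepsilon\eta)+|\la|\,|\la+\varepsilon\eta| .$$
The two sides agree at $\varepsilon=0$. Differentiating and using Lemma \ref{poly}, we get
$$u\le b_C'+(\la,\eta)=h_{C^\la}(\eta)-\rho^+_{R^\la}(\eta)-(\eta,\rho_R-\rho_{R^\la})+(\la,\eta)=b_{\tilde C}(\eta).$$

{\it Step 2.} We claim that $m$ comes from a virtual $R^\la$-module $\tilde m$ without $\tilde C$-exponents.

For a stratum with $Z=0$ this is Step 1. Otherwise $S=S_\gamma$, and $R^\la=G^\gamma\cap G^\la$ is connected. The null cone of the $R^\la$-module $Z^\la$ is all of $Z^\la$. For $0\ne z\in Z^\la$, the torus generated by $\gamma$ and $\la$ lies in $P(z)$. So some cocharacter which is optimal for $z$ under $G$ lies in $R^\la$. Hence $\gamma$ is optimal for $z$ under $G$ iff it is optimal under $R^\la$. It follows that $(Z^\circ)^\la$, if nonempty, is an open Hesselink stratum for $(R^\la,Z^\la)$.

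The polytope $\Sigma(Z)$ is a Minkowski summand of $C$, and its face $\Sigma(Z)^\la$ is a translate of $\Sigma(Z^\la)$ by a character of $R^\la$. So $\tilde C=\Sigma(Z^\la)+C_0'$, where $C_0'$ is invariant under the Weyl group of $R^\la$. Step 1 says that $m$ has no exponents for the triple $(R^\la,Z^\la,C_0')$. By induction, it extends to a class in $K^{R^\la}(Z^\la)$ without exponents. This group is the representation ring of $R^\la$, which proves the claim.

{\it Step 3.} By Lemma \ref{rep}(c) there is a virtual $R$-module $e$ with $e_\la=\tilde m$, each constituent of which has $\la$ as a longest $C$-exponent. View $e$ as a class on $S$. By Lemmas \ref{rep}(a) and \ref{poly}, the weights of \eqref{excess} are at most $b(\nu)+|\la||\nu|$. Equality is possible only if $\nu$ is $R$-conjugate to a positive multiple of $\la$.

Hence every exponent of this class is conjugate to $\la$ or shorter. The component of weight $w$ of $r_\la(e)$ equals $\pm m\cdot\det N^*_{\la>0}$ on our piece, and vanishes on the other pieces. Subtract these classes from $\tilde\xi$, one for each piece. Then $\la$ is no longer an exponent, and no larger exponent has appeared.
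\end{proof}

We now return to $C_0=\{0\}$.

\begin{Cor}\label{hess}
For every representation $V$ and every $\la$, the free abelian group with basis $\{[L_\chi]\mid\la(\chi)=\la\}$ has a filtration whose quotients are the groups $\mathrm{gr}_\la K(S)$, where $S$ runs over the Hesselink strata. In particular,
$$\#\{\chi\mid\la(\chi)=\la\}=\sum_S\rk\mathrm{gr}_\la K(S).$$
\end{Cor}

\begin{proof}
Let $S$ be closed in $Y$, with complement $U$. By Lemma \ref{inj}, the map $K(S)\to K(Y)$ is injective and preserves the set of exponents. Together with Theorem \ref{ext}, this gives exact sequences
$$0\to K(S)_{\le\la}\to K(Y)_{\le\la}\to K(U)_{\le\la}\to0,$$
and similarly for $<\la$. Apply Proposition \ref{lead}.
\end{proof}

Let $O=G/H$ be an orbit. An irreducible equivariant bundle $E$ on $O$ is an irreducible representation of a Levi subgroup $R\subset H$. Let $\mu$ be one of its highest weights. Define $\la(O,E)$ to be the $G$-dominant conjugate of the cocharacter
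\begin{equation}\label{vogan}
y-\pi_{\frac12\Sigma(\fq)}(y),\qquad y=\mu+\rho_R-\rho_\fu,\qquad\fq=\fu^\perp/\h .
\end{equation}
It does not depend on the embedding of $O$ in $V$.

\begin{Cor}\label{LV}
Suppose that $G$ has finitely many orbits on $\N$. Then each irreducible equivariant bundle $E$ on an orbit $O\subset\N$ extends to a class in $K(\overline O)$ whose image in $K(\N)$ has the form
$$I(O,E)=\sum_{\la(\chi)\le\la(O,E)}a_{(O,E),\chi}\,[L_\chi].$$
No extension of $E$ involves only smaller values of $\la(\chi)$. For each $\la$, the matrix $(a_{(O,E),\chi})$ with $\la(O,E)=\la(\chi)=\la$ is square and invertible over $\mathbb Z$. In particular, there is a bijection between pairs $(O,E)$ and dominant weights $\chi$ under which $\la(O,E)=\la(\chi)$.
\end{Cor}

\begin{proof}
By \eqref{excess} and Lemma \ref{poly}, the longest exponents of a class on $O$ are the conjugates of the longest $C_O$-exponents of the corresponding virtual $R$-module. So Lemma \ref{rep}(a,b) shows that $\la([E])=\la(O,E)$, and that the $[E]$ with $\la(O,E)\le\la$ form a basis of $K(O)_{\le\la}$.

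Extend these classes by Theorem \ref{ext}, taking the orbits as strata. By the exact sequences in the preceding proof, the extensions with $\la(O,E)\le\la$ form a basis of $K(\N)_{\le\la}$. Compare it with the basis of Proposition \ref{lead}.
\end{proof}

\begin{Ex}
Let $G=SL_2$ act on binary forms of degree $n$, and let $s=n+(n-2)+\cdots$ be the sum of the positive weights. Then $\Sigma=[-s,s]$, and the block $\la=0$ is $\{0,\dots,s-1\}$. There is one nonzero stratum for each positive weight $q$. Its Grothendieck group is the representation ring of $\mu_q$, of rank $q$, and all its classes have $\la=0$. These ranks add up to $s$. The module $V_\mu$ at the origin corresponds to $\chi=\mu+s$. For $n\ge5$ the null cone has infinitely many orbits.
\end{Ex}

\begin{Ex}
Let $G=GL_2$ and $V=k^2$. All blocks are single weights, so the bijection is canonical. The bundles on the open orbit correspond to the weights $(a,0)$ with $a\ge0$ and $(-1,a)$ with $a\le-1$. The other dominant weights correspond to modules at the origin.
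\end{Ex}

\begin{Rem}
The core in Theorem \ref{tstr} is defined by global conditions. We do not claim that it is self-dual, or that it agrees with the core of \cite{B1} when the latter is Artinian. It remains open whether one can always choose an Artinian core whose irreducible objects realize the extensions of Theorem \ref{ext}.
\end{Rem}

\end{document}
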